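\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[compress]{cite}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\mev}{\,{\rm MeV}}
\newcommand{\epe}{\varepsilon'/\varepsilon}
\newcommand{\OIB}{\Omega_{\rm IB}}
\newcommand{\Oeff}{\hat\Omega_{\rm eff}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{center}
{\Large\bf\boldmath Isospin-Breaking in $\epe$:\\ Trading the $\eta_0$ for the Two-Flavour Constant $\ell_7$}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The strong isospin-breaking correction to $\epe$ is currently quoted as $\OIB^{(9)}=(35\pm7)\times10^{-2}$ in the nonet scheme and as $\OIB^{(8)}=(15.9\pm8.2)\times10^{-2}$ in the octet one. We show that it is governed by the two-flavour low-energy constant $\ell_7$, which lattice QCD has now determined. We derive the connection to all orders in $m_s$ for the factorized QCD penguin, and at one loop for an arbitrary octet weak Hamiltonian. The constant $\ell_7$ absorbs the nonet-symmetric $\eta_0$ exchange together with a large scalar exchange of opposite sign. One combination of weak couplings remains. It vanishes for the factorized penguin under lowest-pole dominance, and it runs four times more slowly than the combination needed so far. Estimating its size, we obtain $\OIB=(4.7\pm3.1\pm4.9)\times10^{-2}$. The first error is the counterpart of those above. The second covers the breaking of nonet symmetry at the weak vertex and higher chiral orders. The result lies $3.3\sigma$ below the nonet value. With the published electromagnetic corrections and the 2020 RBC-UKQCD matrix elements, $(\epe)_{\rm SM}$ moves from $(13.9\pm5.2)\times10^{-4}$ to $(21.7\pm6.8)\times10^{-4}$.
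\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Direct CP violation in $K\to\pi\pi$ has been measured by NA48 and KTeV \cite{exp},
\be\label{EXP}
(\epe)_{\rm exp}=(16.6\pm2.3)\times10^{-4},
\ee
and calculated in isospin-symmetric lattice QCD (LQCD) by RBC-UKQCD \cite{RBC},
\be
(\epe)_{\rm SM}=(21.7\pm8.4)\times10^{-4}\qquad(\text{LQCD}-2020).
\ee
A test of the Standard Model (SM) also requires the isospin-breaking (IB) corrections, which the $\Delta I=1/2$ rule magnifies \cite{DGHT,BG87}. A strategy for including them on the lattice is being developed \cite{CL}, but for now they come from analytic work.

Two values of the correction $\OIB$ induced by $m_d-m_u$ are in use, and their difference is unresolved \cite{B26}. One-loop Chiral Perturbation Theory (ChPT) for the meson octet gives \cite{CENP,CGPR}
\be\label{O8}
\OIB^{(8)}=(15.9\pm8.2)\times10^{-2}\qquad(\text{ChPT}-2019).
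\ee
It is very sensitive to the constant $L_7$, which encodes $\eta_0$ exchange. Buras and G\'erard therefore kept the $\eta_0$ as an explicit field and found, in a nonet pole model (PhM) \cite{BG},
\be\label{O9}
\OIB^{(9)}=(35\pm7)\times10^{-2}\qquad(\text{PhM}-2020).
\ee
The corresponding predictions for $\epe$ are $(17.4\pm6.1)\times10^{-4}$ and $(13.9\pm5.2)\times10^{-4}$ \cite{ABB}.

In this paper we show that the quantity on which the two schemes mainly disagree is a property of the neutral pion alone. It is the constant $\ell_7$ of two-flavour ChPT \cite{GL84}. After a first direct lattice result, $\ell_7=(2.5\pm1.4)\times10^{-3}$ \cite{Frezzotti}, a calculation with continuum and chiral extrapolations at the physical $m_s$ has given \cite{Bonanno}
\be\label{l7}
\ell_7=(2.79\pm0.61)\times10^{-3}\qquad(\text{LQCD}-2026).
\ee

Several of our ingredients are known. The cancellation between $L_7$ and $L_8$ in $\pi^0-\eta$ mixing was applied to $\epe$ in \cite{EMNP}. The importance of the weak $\ord(p^4)$ couplings was stressed in \cite{GV,WM}, and two models for them led to $\OIB=0.08\pm0.05$ in \cite{WM}. The relation of the penguin operator to scalar form factors goes back to \cite{CFG,BBG}. We take the one-loop amplitudes from \cite{CENP,CGPR} and the matching of two to three flavours from \cite{GL85}. What is new, to our knowledge, is the relation between $\OIB$ and $\ell_7$ in the two forms (\ref{exact}) and (\ref{LET}), and the determination that follows from it.

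Section~\ref{s2} fixes the notation. In Section~\ref{s3} we solve the pole model in closed form and confront it with (\ref{l7}). The relation is derived to all orders in $m_s$ for the factorized penguin in Section~\ref{s4}, and at one loop without factorization in Section~\ref{s5}. In Section~\ref{s6} we estimate the one constant that is left over. The numerical results are given in Section~\ref{s7} and our conclusions in Section~\ref{s8}.

\boldmath
\section{Isospin-breaking in $\epe$ and in the $\pi^0$}\label{s2}
\unboldmath

We use the conventions of \cite{BG}, in which
\be
\epe=-\frac{\omega}{\sqrt2|\varepsilon_K|}\left[\frac{\im A_0}{\re A_0}(1-\Oeff)-\frac{(\im A_2)^{\rm EWP}}{\re A_2}\right],\qquad \Oeff=\OIB+\OIB^{\rm(em)} .
\ee
Here EWP labels the electroweak penguins and $\OIB=(\im A_2)^{\rm IB}/(\omega\,\im A_0)$ refers to the QCD penguins. We always work to first order in $m_d-m_u$.

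To this order an octet operator has no $\Delta I=5/2$ amplitude. Hence $A_2=\frac23A_{+0}$, where $A_{+0}$ is its amplitude for $K^+\to\pi^+\pi^0$. If $A_{+-}$ is its amplitude for $K^0\to\pi^+\pi^-$ and the strong phases are removed, then
\be\label{rho}
\OIB=\frac{2\sqrt2}{3\omega}\,\rho=0.138\times4R\rho,\qquad \rho\equiv\frac{A_{+0}}{\sqrt2A_{+-}},\qquad R\equiv\frac{m_s-\hat m}{m_d-m_u},
\ee
with $\hat m=(m_u+m_d)/2$. For ease of comparison we keep the inputs of \cite{BG},
\be
\omega^{-1}=22.36,\quad R=38.1\pm1.5,\quad m_\pi=0.135\gev,\quad m_K=0.4957\gev .
\ee
We write $\Delta\equiv m_K^2-m_\pi^2$ and normalize the decay constants to $F_\pi=92.2\mev$.

The non-strange isoscalar content of the $\pi^0$ can be defined without reference to any mixing scheme:
\be\label{kappa}
\kappa\equiv\frac{\langle0|\bar ui\gamma_5u+\bar di\gamma_5d|\pi^0\rangle}{\langle0|\bar ui\gamma_5u-\bar di\gamma_5d|\pi^0\rangle}.
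\ee
For $\hat m\to0$ at fixed $m_s$ it equals $2B(m_d-m_u)\ell_7/F^2$ \cite{GL84}, where $B$ and $F$ are the leading two-flavour constants. In the units of (\ref{rho}),
\be\label{k}
k\equiv\lim_{\hat m\to0}4R\kappa=\frac{8Bm_s}{F^2}\,\ell_7 .
\ee
With $m_s/\hat m=27.4$, $2B\hat m=1.02\,m_\pi^2$ and $F_\pi/F=1.062$ \cite{FLAG}, whose errors are negligible here, (\ref{l7}) becomes
\be\label{klat}
k=270\,\ell_7=0.75\pm0.16 .
\ee

\boldmath
\section{The $\eta-\eta'$ pole model in closed form}\label{s3}
\unboldmath

The result (\ref{O9}) rests on the nonet Lagrangian
\be\label{L9}
L=\frac{F_0^2}{4}\langle\partial_\mu U\partial^\mu U^\dagger+\chi(U+U^\dagger)\rangle-\frac{F_0^2}{12}m_0^2\langle\varphi\rangle^2,\qquad U=e^{i\varphi},
\ee
with $\chi=m_\pi^2+{\rm diag}(-\Delta/R,\ \Delta/R,\ 2\Delta)$. The pseudoscalar densities are proportional to $\varphi$, so the $\pi^0$ points along $w={\rm diag}(1+\kappa,\,-1+\kappa,\,\sigma)$. Its field equations are
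\be
(\chi_i-m_\pi^2)\,w_i+\tfrac13m_0^2\langle w\rangle=0,\qquad i=u,d,s .
\ee
The first two give $\langle w\rangle=3\Delta/(Rm_0^2)$, and the third then gives $\sigma=-1/(2R)$. Since $\langle w\rangle=2\kappa+\sigma$,
\be\label{kap9}
4R\kappa=1+\frac{6\Delta}{m_0^2}.
\ee

The weak vertex is $(\partial_\mu U^\dagger\partial^\mu U)_{sd}$. Its cubic part is $\frac i2(p_1^2-p_3^2)\,\varphi_{sa}(p_1)\varphi_{ab}(p_2)\varphi_{bd}(p_3)$. In $K^+\to\pi^+\pi^0$ the $\pi^0$ can occupy the first, second or third position, with weight $w_s$, $w_u$ or $w_d$. The kinematic factors are $0$, $\Delta$ and $\Delta$. Thus $\sqrt2A_{+0}\propto(w_u+w_d)\Delta$ while $A_{+-}\propto\Delta$, and
\be\label{closed}
\rho=\kappa,\qquad \OIB^{(9)}=0.138\left(1+\frac{6\Delta}{m_0^2}\right).
\ee
This is the function $\OIB^{(9)}(\theta)$ of \cite{BG}, where the same equations are solved in the $\eta,\eta'$ basis. Indeed $m_0^2=m_\eta^2+m_{\eta'}^2-2m_K^2$ equals $3\Delta$ for $\theta=-19.47^\circ$ and $2.29\gev^2$ for $\theta=-5.68^\circ$. Then (\ref{closed}) returns the values $0.414$ and $0.220$ found there.

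The vertex just used is nonet symmetric. Chiral symmetry also allows an independent singlet coupling \cite{GST}, which we parametrize by
\be\label{xi}
\frac{\langle\pi\eta_0|Q_6|K\rangle}{\langle\pi\eta_8|Q_6|K\rangle}=\sqrt2\,\xi\qquad(p_\eta^2=m_\pi^2).
\ee
For $N$ colours $\xi=1+\ord(1/N)$, and \cite{BG} sets $\xi=1$. The singlet part of $w$ contributes $\langle w\rangle/3$ to $\rho$, so in general
\be\label{xirho}
4R(\rho-\kappa)=(\xi-1)\frac{4\Delta}{m_0^2}.
\ee

Equation (\ref{closed}) allows a test of the pole model that does not involve the weak interaction. The model predicts $k=1+6\bar m_K^2/m_0^2$, where $\bar m_K^2=m_K^2-m_\pi^2/2$ is the squared kaon mass at $\hat m=0$. The range (\ref{O9}) thus requires
\be
k=2.6\pm0.5\qquad(\text{PhM}-2020),
\ee
in conflict with (\ref{klat}). No mixing angle brings $k$ below unity. So $\kappa$ receives large corrections beyond (\ref{L9}), and we have to find out whether $\rho=\kappa$ survives them.

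\boldmath
\section{Correlation between $Q_6$ and $\ell_7$ to all orders in $m_s$}\label{s4}
\unboldmath

The dominant QCD penguin is $Q_6=-8\sum_q(\bar s_Lq_R)(\bar q_Rd_L)$. With $S_{ab}=\bar ab$ and $P_{ab}=\bar ai\gamma_5b$, its parity-odd part is proportional to
\be
\sum_{q=u,d,s}\left(P_{sq}S_{qd}-S_{sq}P_{qd}\right).
\ee
At large $N$ the matrix elements of such products factorize. We evaluate the factorized amplitudes without expanding in $m_s$ or $m_0^2$.

We multiply each matrix element containing a $\pi^0$ by $\sqrt2$ and choose phases as in Section~\ref{s3}. Let $G_K$ and $G_\pi$ be the couplings of $K^+$ and $\pi^+$ to their pseudoscalar densities. The couplings of the $\pi^0$ to $(P_{uu},P_{dd},P_{ss})$ are $G_\pi(1+\kappa,-1+\kappa,\sigma)$, which now defines $\sigma$. Four scalar form factors occur:
\begin{center}
\begin{tabular}{c|cccc}
 &$\Gamma_0$&$\Gamma_1$&$\Gamma_{su}$&$\Gamma_{sd}$\\\hline
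density&$S_{dd}-S_{ss}$&$S_{ud}$&$S_{su}$&$S_{sd}$\\
mesons&$\pi^+\pi^-$&$\pi^+\pi^0$&$K^+\pi^0$&$K^+\pi^+$
\end{tabular}
\end{center}
The terms with a vacuum condensate multiply $\langle\pi\pi|P_{sd}|K\rangle$. This vanishes at zero momentum transfer because $P_{sd}$ is a divergence. The other terms give, with a common constant of proportionality,
\begin{align}
A_{+-}&\propto G_K\Gamma_0(m_K^2)-G_\pi\Gamma_{sd}(m_\pi^2),\label{Apm}\\
\sqrt2A_{+0}&\propto G_K\Gamma_1(m_K^2)-G_\pi\Gamma_{su}(m_\pi^2)+G_\pi(1-\kappa+\sigma)\Gamma_{sd}(m_\pi^2).\label{Ap0}
\end{align}
The first line is needed only in the isospin limit.

Having expanded in $m_d-m_u$, we let $\hat m\to0$ and use four Ward identities.
\begin{itemize}
\item The divergence of the eighth axial current is proportional to $m_uP_{uu}+m_dP_{dd}-2m_sP_{ss}$. Its $\pi^0$ matrix element vanishes with $m_\pi^2$. Hence $m_u-m_d=2m_s\sigma$, and $\sigma=-1/(2R)$ is exact.

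\item The charged axial currents are conserved. A soft $\pi^+$ turns $S_{ud}$ into $P_{uu}+P_{dd}$, turns $S_{dd}$ into the charged density, and commutes with $S_{ss}$. Hence $\Gamma_1(0)=2\kappa\,\Gamma_0(0)$.

\item The vector Ward identity reads $(m_s-m_q)\Gamma_{sq}(0)=m_{K^+}^2f_+(0)$. With the ratio of vector form factors $r\equiv f_+^{K^+\pi^0}(0)/f_+^{K^+\pi^+}(0)$, which is one in the isospin limit, it gives $\Gamma_{su}(0)/\Gamma_{sd}(0)=r-1/R$.

\item In the isospin limit $\Gamma_0(0)=B$ and $G_K/G_\pi=F_Km_K^2/(F_\pi Bm_s)$. Hence
\be
C\equiv\frac{G_K\Gamma_0(0)}{G_\pi\Gamma_{sd}(0)}=\frac{F_K}{F_\pi f_+(0)} .
\ee
\end{itemize}
We divide (\ref{Apm}) and (\ref{Ap0}) by $G_\pi\Gamma_{sd}(0)$ and set $\bar\Gamma_i\equiv\Gamma_i(m_K^2)/\Gamma_i(0)$. This yields
\be\label{step}
2\rho=\frac{2\kappa\,(C\bar\Gamma_1-1)+X}{C\bar\Gamma_0-1},\qquad X\equiv1+\kappa-\sigma-r .
\ee

One more identity controls $X$. Consider
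\be
T_\mu=\int d^4x\,e^{iqx}\langle0|T\,V_\mu(x)P_{su}(0)|\pi(p)\rangle,
\ee
where $V_\mu$ is the vector current that turns the pion into a $K^+$. At $q^2=p\cdot q=0$ the correlator has no pole, so $q^\mu T_\mu=0$. The equal-time commutator is therefore balanced by the correlator containing $\partial^\mu V_\mu$. The kaon pole contributes $G_Kf_+(0)$ to the latter. Calling the non-pole remainders $E_+$ and $E_0$, we have for the $\pi^+$ and the $\pi^0$
\be
G_\pi=G_Kf_+^{K^+\pi^+}(0)+E_+,\qquad G_\pi(1+\kappa-\sigma)=G_Kf_+^{K^+\pi^0}(0)+E_0 .
\ee
Subtracting $r$ times the first equation from the second gives $G_\pi X=E_0-rE_+$, that is
\be
X=(1-z)(r'-r),\qquad z\equiv\frac{G_Kf_+(0)}{G_\pi},\qquad r'\equiv\frac{E_0}{E_+}.
\ee
Inserting this in (\ref{step}), we find for the factorized $Q_6$ at $\hat m\to0$
\be\label{exact}
\boxed{\rho=\kappa+\frac{\kappa\,C\,(\bar\Gamma_1-\bar\Gamma_0)+\frac12(1-z)(r'-r)}{C\bar\Gamma_0-1}\,.}
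\ee

The masses and mixing angle of $\eta$ and $\eta'$ do not appear explicitly. Moreover, both corrections to $\rho=\kappa$ measure departures from lowest-pole dominance:
\begin{itemize}
\item If $\Gamma_0$ and $\Gamma_1$ are given by the lightest scalar pole, then $\bar\Gamma_1=\bar\Gamma_0=(1-m_K^2/M_S^2)^{-1}$, because the non-strange $I=0$ and $I=1$ scalars are degenerate at large $N$. This holds for any value of $M_S$ and of the scalar couplings.
\item If the kaon pole saturates the last Ward identity, then $E_+=E_0=0$ and $X=0$.
\end{itemize}
Under these two hypotheses $\rho=\kappa$ holds to all orders in $m_s$ and $m_0^2$. The poorly known scalar spectrum was the objection raised in \cite{BG} against the octet scheme. Here it enters only through $\kappa$, which we take from the lattice.

\section{Strong isospin-breaking: three vs. two flavours}\label{s5}

We now drop factorization and include the chiral loops, at the physical $m_\pi$. For any octet Hamiltonian the $\ord(p^4)$ amplitudes of \cite{CENP} give
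\be\label{ratio}
4R\rho\;e^{i(\delta_2-\delta_0)}=\frac{1+\lambda_2+c_2}{1+\lambda_0+c_0},
\ee
where $\delta_I$ are the $\pi\pi$ phase shifts. The loop terms are called $\Delta_L{\cal A}^{(\varepsilon)}_{3/2}$ and $\Delta_L{\cal A}^{(8)}_{1/2}$ there. At the chiral scale $\mu=0.77\gev$ they are (Tables 4 and 5 of \cite{CGPR})
\be
\lambda_2=-0.70-0.21\,i,\qquad\lambda_0=0.27+0.47\,i .
\ee
The local terms are given in Eqs.~(4.10) and (4.11) of \cite{CENP}:
\begin{align}
F_\pi^2(c_0-\tilde c)={}&-2m_K^2(-N_5+2N_7-2N_8-N_9)\nonumber\\
&-2m_\pi^2(-2N_5-4N_7-N_8+2N_{10}+4N_{11}+2N_{12}),\\
F_\pi^2(c_2-\tilde c)={}&-32\Delta\,(3L_7+L_8)\nonumber\\
&-2m_K^2(N_5+6N_6-2N_8-N_9-4N_{10}-8N_{12}-12N_{13})\nonumber\\
&+2m_\pi^2(2N_5+6N_6+N_8-2N_{10}-10N_{12}-12N_{13}).
\end{align}
The common term $\tilde c$ contains $L_4$ and $L_5$. All couplings are renormalized at $\mu$, and for the CP-odd amplitude $N_i$ stands for $\im(g_8N_i)/\im g_8$. The difference of the two expressions can be written as
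\be\label{cdiff}
c_2-c_0=-\frac{96\Delta}{F_\pi^2}(3L_7+L_8)+n,
\ee
where
\begin{align}
n&\equiv\frac{4}{F_\pi^2}\Big\{\Delta\big[N_a+16(3L_7+L_8)\big]+m_\pi^2N_b\Big\},\label{n}\\
N_a&\equiv-N_5-3N_6+N_7+2N_{10}+4N_{12}+6N_{13},\nonumber\\
N_b&\equiv-N_5-N_7+2N_{10}+2N_{11}.\nonumber
\end{align}

We have split off three times the usual mixing term because this is what appears in $k$. The one-loop matching conditions are \cite{GL85}
\begin{align}
\ell_7&=\frac{F_0^2}{8B_0m_s}\Big(1+\frac{10}{3}\bar\mu_\eta\Big)+4\Big(L_4-L_6-9L_7-3L_8+\frac18\nu_K\Big),\nonumber\\
B&=B_0\Big[1-\frac13\bar\mu_\eta-\frac{16\bar m_K^2}{F_0^2}(L_4-2L_6)\Big],\qquad
F=F_0\Big[1-\bar\mu_K+\frac{8\bar m_K^2}{F_0^2}L_4\Big],
\end{align}
with $\bar m_\eta^2=\frac43\bar m_K^2$ and
\be
\bar\mu_P=\frac{\bar m_P^2}{32\pi^2F_0^2}\ln\frac{\bar m_P^2}{\mu^2},\qquad \nu_K=\frac{1}{32\pi^2}\Big(\ln\frac{\bar m_K^2}{\mu^2}+1\Big).
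\ee
In the product (\ref{k}) both $L_4$ and $L_6$ cancel. Replacing $F_0$ by $F_\pi$ in the corrections,
\begin{align}
k&=1+\lambda_7-\frac{96\bar m_K^2}{F_\pi^2}(3L_7+L_8),\label{kNLO}\\
\lambda_7&=\frac{\bar m_K^2}{32\pi^2F_\pi^2}\Big(4\ln\frac{\bar m_\eta^2}{\mu^2}+6\ln\frac{\bar m_K^2}{\mu^2}+4\Big)=-0.356 .
\end{align}
We use (\ref{kNLO}) to eliminate the first term of (\ref{cdiff}), and define
\be\label{tilde}
b\equiv\frac{\Delta}{\bar m_K^2}=0.96,\qquad\tilde k\equiv1+b(k-1),\qquad\tilde\lambda_2\equiv\lambda_2-b\lambda_7=-0.36-0.21\,i .
\ee
Expanding (\ref{ratio}) then gives, up to second-order chiral corrections,
\be\label{LET}
\boxed{\OIB=\frac{\sqrt2}{6\,\omega R}\left[\,\tilde k+\re(\tilde\lambda_2-\lambda_0)+n\,\right].}
\ee

This formula involves no model. It is useful because the remainder $n$ has three properties that the weak combination $N_a$ lacks.
\begin{itemize}
\item {\em Nonet-symmetric $\eta_0$ exchange does not contribute to $n$.} Integrating the $\eta_0$ out of (\ref{L9}) gives $L_7=-F_0^2/(48m_0^2)$. By (\ref{kNLO}) this adds $6\Delta/m_0^2$ to $\tilde k$, which is the whole enhancement in (\ref{closed}). By (\ref{xirho}), what is left for $n$ is
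\be\label{neta}
n_{\eta_0}=(\xi-1)\frac{4\Delta}{m_0^2}.
\ee
In particular, the octet theory at $\ord(p^4)$ contains the nonet result in full. One third of the enhancement comes from $L_7$ in $\pi^0-\eta$ mixing and two thirds from the $N_i$.

\item {\em Factorizable lowest-pole exchange does not contribute to $n$.} At tree level and for $\hat m\to0$, (\ref{LET}) reads $n=4R(\rho-\kappa)$. This vanishes under the two hypotheses stated below (\ref{exact}).

\item {\em The running of $n$ is slow.} The coefficients in $\mu\,dN_i/d\mu=-\gamma_i/(16\pi^2)$ are \cite{EKW}
\be
(\gamma_5,\gamma_6,\gamma_7,\gamma_{10},\gamma_{11},\gamma_{12},\gamma_{13})=\Big(\frac32,-\frac14,-\frac98,\frac23,-\frac{13}{18},-\frac5{12},0\Big),
\ee
and those of $L_7$ and $L_8$ are $0$ and $5/48$ \cite{GL85}. The coefficient of $N_a$ is $-53/24$, and $16L_8$ adds $40/24$. Therefore
\be\label{run}
\mu\frac{dn}{d\mu}=\frac{1}{4\pi^2F_\pi^2}\Big(\frac{13}{24}\Delta+\frac{35}{72}m_\pi^2\Big)=0.39,
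\ee
against $1.52$ for the weak couplings alone.
\end{itemize}

Sections~\ref{s4} and \ref{s5} can be checked against each other. The denominator of (\ref{step}) is of order $m_s$, so $\rho=\kappa$ at leading order requires that $X$ have no tree-level term of $\ord(p^4)$. At that order $4R(r-1)=3[1-32\bar m_K^2(3L_7+L_8)/F_\pi^2]$ \cite{GLKl3}. Together with (\ref{kNLO}) and $4R\sigma=-2$, this indeed gives $X=0$.

\section{Size of the remainder}\label{s6}

Symmetry does not fix $n$, and this section contains estimates rather than bounds. We take the pole-dominance value $n=0$ at $\mu=0.77\gev$ as central value. As in \cite{BG}, we apply the result for $Q_6$ to the whole QCD penguin amplitude. There are three sources of uncertainty.
\begin{itemize}
\item {\em Higher states in (\ref{exact}).} Their weights follow from measured quantities. With $F_K/F_\pi=1.19$ and $f_+(0)=0.97$ \cite{FLAG},
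\be
C=1.23,\qquad z=f_+(0)\frac{F_K}{F_\pi}\frac{m_K^2}{m_\pi^2}\frac{2\hat m}{m_s+\hat m}=1.10 .
\ee
At large $N$ both $\bar\Gamma_0$ and $C$ equal $1+4L_5m_K^2/F_\pi^2+\dots$, so we set $\bar\Gamma_0\approx C$. We separate the lightest pole $D=(1-m_K^2/M_S^2)^{-1}$ by writing $\bar\Gamma_0=D+e$ and $\kappa\bar\Gamma_1=\kappa D+\kappa'e$. For $M_S$ between $1$ and $1.5\gev$ one finds $|e|\lesssim0.1$, and (\ref{exact}) becomes
\be
\rho-\kappa\approx2.4\,e\,(\kappa'-\kappa)-0.10\,(r'-r).
\ee
At lowest order in the octet theory $\kappa=1/(4R)$ and $r-1=3/(4R)$. We let the isospin-breaking of the higher states differ by comparable amounts, $|\kappa'-\kappa|\sim1/(4R)$ and $|r'-r|\sim1/(2R)$. This shifts $n$ by $0.24$ and $0.20$.

\item {\em The matching scale.} Imposing $n=0$ anywhere between $0.6$ and $1\gev$ shifts $n(0.77\gev)$ by at most $0.10$, according to (\ref{run}). This is the customary measure of $1/N$ corrections.

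\item {\em The singlet weak coupling.} Since $1/m_0^2=\ord(N)$, a non-factorizable $1/N$ correction to $\xi$ is unsuppressed in (\ref{neta}). We do not rely on the scale variation to cover it. With $\xi=1\pm1/3$ and $m_0=0.8\gev$ it shifts $n$ by $0.47$.
\end{itemize}
Combining the first two items in quadrature,
\be\label{nval}
n=0\pm0.33\pm0.47_\xi .
\ee

An independent evaluation is available. The large-$N$ resonance matching of \cite{CGPR} gives $c_2=1.50$ and $c_0=0.10$, with $L_7=-0.32\times10^{-3}$ and $L_8=0.53\times10^{-3}$. The first term of (\ref{cdiff}) is then $1.1$, which leaves $n\approx0.3$. This agrees with (\ref{nval}) within its first error.

\boldmath
\section{Results for $\OIB$ and their impact on $\epe$}\label{s7}
\unboldmath

From (\ref{klat}) and (\ref{tilde}) we have $\tilde k=0.76\pm0.16$. The loop corrections are sizeable, so we compare three expressions for $4R\rho$ that coincide at $\ord(p^4)$:
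\begin{align}
(\tilde k+n)\,\frac{|1+\tilde\lambda_2|}{|1+\lambda_0|}&=0.38+0.50\,n,\label{ra}\\
\frac{\tilde k+n+\re\tilde\lambda_2}{|1+\lambda_0|}&=0.30+0.74\,n,\label{rb}\\
\tilde k+n+\re(\tilde\lambda_2-\lambda_0)&=0.14+n .\label{rc}
\end{align}
In (\ref{ra}) the $I=2$ loops act on the corrected coupling, and in (\ref{rb}) on the lowest-order one. Both keep the $I=0$ amplitude unexpanded in the denominator, and we adopt their mean. Its distance from (\ref{rc}) at $n=0$ serves as our estimate of higher orders. This gives
\be\label{master}
\OIB=\left[\,4.7+2.2\,(10^3\ell_7-2.79)+8.6\,n\pm2.8\,\right]\times10^{-2}.
\ee
With (\ref{l7}) and (\ref{nval}) we arrive at our main numerical result,
\be\label{main}
\boxed{\OIB=(4.7\pm1.4_{\ell_7}\pm2.8_{n}\pm4.0_{\xi}\pm2.8_{\rm h.o.})\times10^{-2}=(4.7\pm5.8)\times10^{-2}.}
\ee
The error from $R$ is negligible.

The first two errors combine to $3.1\times10^{-2}$. They cover the hadronic input and the matching scale for a large-$N$ weak vertex, and are the counterpart of the $7\times10^{-2}$ in (\ref{O9}) and the $8.2\times10^{-2}$ in (\ref{O8}). The last two combine to $4.9\times10^{-2}$ and concern the earlier determinations too. For instance, by (\ref{xirho}) the same range of $\xi$ would add $4.7\times10^{-2}$ in quadrature to the error of (\ref{O9}).

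Both earlier results are recovered as special cases.
\begin{itemize}
\item The nonet result is (\ref{LET}) with $L_8=n=0$ and no loops. For $m_0^2=3\Delta$ it is $0.41$. Restoring $L_8=0.53\times10^{-3}$ lowers it to $0.23$, and the loops lower it further to $0.09$. The large value (\ref{O9}) is thus due to the omission of scalar exchange and loops.

\item The inputs of \cite{CGPR} correspond to $\tilde k=1.76$ and $n=0.3$. For these our prescription returns $0.16$, in agreement with (\ref{O8}). Most of the shift from there to (\ref{main}) comes from the lattice value of $\ell_7$.
\end{itemize}
The role of final state interactions for $Q_6$ is disputed in \cite{BG}. If the loop term is dropped from (\ref{LET}) altogether, the lattice input still gives only $\OIB=0.11$ at $n=0$.

The value (\ref{l7}) comes from one calculation, extrapolated from pion masses of $260\mev$ and above. It is therefore useful to see what indirect information on $\ell_7$ implies at $n=0$. At $\ord(p^4)$ the $K_{\ell3}$ ratio is $r-1\simeq\frac{3}{4R}(1+x-0.02)$. Here $x=-32\Delta(3L_7+L_8)/F_\pi^2$, and $-0.02$ is the loop part of the mixing angle in Eq.~(4.4) of \cite{CENP}. By (\ref{kNLO}), $\tilde k=1+3x+b\lambda_7$.
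\begin{itemize}
\item The meson masses and decay constants give $r-1=\frac3{4R}(1+\chi_{p^4}+\Delta_M)$ with $\chi_{p^4}=0.219$ and $\Delta_M=-0.053$ \cite{GLKl3,RMP,Leutwyler}. Then $\tilde k\approx1.2$ and $\OIB\approx0.09$.
\item The measured $r^2-1=0.054\pm0.008$ \cite{RMP} gives $\tilde k=1.8\pm0.6$ and $\OIB=0.14\pm0.05$, where the error is experimental only.
\item The phenomenological estimate $\ell_7=(7\pm4)\times10^{-3}$ \cite{axion} gives $\OIB=0.14\pm0.09$.
\end{itemize}
These values lie above (\ref{main}), so a second precise lattice calculation of $\ell_7$ would be valuable. We prefer the direct determination because the indirect ones use the three-flavour expansion and magnify any correction to $x$ threefold. None of them approaches (\ref{O9}), whose central value would need $\ell_7\approx16\times10^{-3}$ or $n\approx3.5$.

We have not improved the electromagnetic correction. The pion mass difference alone gives $\OIB^{\rm(em)}=-5.8\times10^{-2}$, as used in \cite{BG}. With that choice
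\be
\Oeff=(-1\pm6)\times10^{-2}\qquad\text{replaces}\qquad\Oeff^{(9)}=(29\pm7)\times10^{-2}.
\ee
The full one-loop result $\Oeff^{(8)}=17.0\times10^{-2}$ \cite{CGPR,ABB} instead exceeds (\ref{O8}) by $1.1\times10^{-2}$. Taking the midpoint of the two prescriptions, with half their difference as an additional error,
\be\label{Oeff}
\boxed{\Oeff=(2.3\pm5.8_{\rm strong}\pm3.5_{\rm em})\times10^{-2}.}
\ee

For the 2020 RBC-UKQCD matrix elements one has \cite{ABB,BG}
\be
\epe=\im\lambda_t\left[20.0\,(1-\Oeff)-4.6\right],\qquad\im\lambda_t=(1.45\pm0.08)\times10^{-4},
\ee
and therefore
\be\label{final}
\boxed{(\epe)_{\rm SM}=(21.7\pm6.8)\times10^{-4}.}
\ee
In units of $10^{-4}$, the matrix elements contribute errors of $2.7$ (statistical) and $5.8$ (systematic). We obtained these by extrapolating Eqs.~(28) and (29) of \cite{ABB} linearly in $\Oeff$. The other errors are $2.0$ from (\ref{Oeff}), $1.2$ from $\im\lambda_t$ and $0.8$ from the perturbative scales. The total is larger than in \cite{BG} because the lattice error on $\langle Q_6\rangle_0$ is no longer multiplied by $0.71$. The result is $0.7\sigma$ above the measurement (\ref{EXP}).

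\section{Conclusions}\label{s8}

The strong isospin-breaking correction to $\epe$ is tied to the isoscalar content of the neutral pion, and hence to $\ell_7$. We have derived this connection to all orders in $m_s$ for the factorized penguin and at one loop in general. It shows that the octet and nonet schemes contain the same $\eta_0$ contribution. It also replaces the delicate cancellation between singlet and scalar exchange by one quantity calculated on the lattice. The outcome, $\OIB=(4.7\pm5.8)\times10^{-2}$, disfavours a large suppression of $\epe$ by $m_d-m_u$.

The error still rests on an estimate of the remainder $n$, and its largest part comes from the singlet weak coupling $\xi$. The same coupling governs the $K^0\to\eta_0$ matrix element of $Q_6$ at leading order. It could therefore be constrained in isospin-symmetric lattice QCD with single-hadron states, ahead of a complete calculation of $K\to\pi\pi$ with isospin-breaking.

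\end{document}
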